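\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Relativistic superfluid stars: rotation requires vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this work is to determine when a relativistic superfluid star in equilibrium can rotate. We study stationary, asymptotically flat solutions of the Einstein equation with no spatial symmetry and no bound on the compactness or the Mach number, allowing ergoregions. We write the circulation of the matter, summed over its flow lines, as a sum of squares on a maximal slice, and we deduce a sharp bound on the angular momentum. In the Schutz formalism it follows that a mixture of potential flows, neutral or charged, is static and has no magnetic field. For a single superfluid the Tolman--Oppenheimer--Volkoff equation then requires no symmetry ansatz. In the last sections we include the quantum potential and prove that a stationary condensate of nonzero frequency is static if and only if it has no quantized vortex. We conclude by proving that ground states are static, and that no rotating stationary solution lies near a nodeless static boson star.
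\end{abstract}

\maketitle

\section{Introduction}

Relativistic superfluids are used to model neutron star interiors, boson stars and dark matter halos. Santos, Amaro Faria and Almeida~\cite{src} review their energy conditions, their description in the Schutz and Madelung formalisms and the quantization of their circulation. They derive the Tolman--Oppenheimer--Volkoff (TOV) equation from a metric assumed to be static and spherical. Here we show that staticity need not be assumed, because for a stationary superfluid it is decided by the circulation.

The classical staticity theorems of Lichnerowicz~\cite{lich} and Carter~\cite{carter} suppose that the matter is at rest with respect to the Killing field. Sudarsky and Wald~\cite{sw} introduced an integral identity on a maximal slice, which allows ergoregions, and applied it to Maxwell and Yang--Mills fields. The slices were constructed by Chru\'sciel and Wald~\cite{cw}, and time-independent scalar fields are treated in~\cite{heusler}. These theorems do not cover a superfluid, which may flow and whose phase depends on time.

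For such matter the closest results we know assume axial symmetry. They are the frame-dragging balance of Pareja~\cite{pareja}, the recent no-rotation criterion of Pan and Wang for circular space-times~\cite{pw}, and the perturbative obstruction to slow rotation of Kobayashi, Kasai and Futamase~\cite{kkf}. Axial symmetry is a real restriction. Besides the usual spinning boson stars~\cite{spin}, Yang and Cai~\cite{yc} have numerically found stationary ones with only a discrete symmetry and noninteger angular momentum per particle. One of their solutions has internal currents and zero angular momentum. Each of their examples either contains vortices or appears to be static.

We prove that this alternative always holds (Theorem~\ref{t3}). We also prove its analogue for fluid mixtures (Theorem~\ref{t2}), a quantitative form of both (Theorem~\ref{t1}), and a nonlinear version of the obstruction of~\cite{kkf} without axial symmetry (Theorems~\ref{t4} and~\ref{t5}). The gravitational identity~(\ref{sw}) is that of Sudarsky and Wald. Without axial symmetry its matter term has no pointwise sign. The new step is to obtain the sign of its integral, either from the continuity equation or from the time-reversed wave function. We use the signature $(-,+,+,+)$ and $G=c=\hbar=1$.

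\section{Non-relativistic potential flow}

Let us recall the classical argument~\cite{lamb}. A bounded steady body with $\vec v=\vec\nabla\varphi$, where $\varphi$ is single valued, satisfies
\begin{equation}
0=-\int\varphi\,\vec\nabla\cdot(\rho\vec v)=\int\rho\,|\vec\nabla\varphi|^2 ,
\end{equation}
so it is at rest. If inertial frames are dragged with velocity $-\vec\beta$, the velocity becomes $\vec\nabla\varphi-\vec\beta$ and we only get
\begin{equation}\label{drag}
\int\rho\,|\vec\nabla\varphi|^2=\int\rho\,\vec\beta\cdot\vec\nabla\varphi .
\end{equation}
Dragging drives a flow, and the flow is a source of dragging. We have to exclude that the two sustain each other in a strong field. We will see that the Einstein equation makes the relativistic version of the right side of~(\ref{drag}) nonpositive.

\section{The stationary space-time}

\subsection{Metric and momentum constraint}

The space-time is $\mathbb R\times\Sigma$, where $\Sigma$ is a connected oriented 3-manifold formed by a compact set and one end diffeomorphic to the exterior of a ball. The metric is
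\begin{equation}\label{metric}
ds^2=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N>0 .
\end{equation}
Its coefficients are independent of $t$ and locally $C^{1,1}$, which allows a density jump at the surface of a star. On the end we require, for $\ell=0,1$,
\begin{equation}\label{decay}
\partial^\ell(N-1,\ \beta^i,\ \gamma_{ij}-\delta_{ij})=O(r^{-\tau-\ell}),\qquad \tfrac12<\tau<1 .
\end{equation}
The Killing field is $\xi=\partial_t=Nn+\beta$, with $n$ the future unit normal. It is spacelike in the ergoregion $|\beta|>N$. We call the space-time \emph{static} if $\xi$ is orthogonal to some spacelike cross-section of its orbits. The derivative $D$, spatial products and integrals refer to $(\Sigma,\gamma)$.

We take the slices to be maximal, $K^i{}_i=0$. The extrinsic curvature and the momentum constraint then read
\begin{equation}\label{constraint}
2NK_{ij}=D_i\beta_j+D_j\beta_i,\qquad D_jK^j{}_i=8\pi J_i,\qquad J_i=-T_{\mu i}n^\mu .
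\end{equation}
Therefore $D_j(K^{ij}\beta_i)=N|K|^2+8\pi\beta\cdot J$. The flux through a large sphere is $O(r^{1-2\tau})$, and for integrable $J$ we obtain the \emph{Sudarsky--Wald identity}
\begin{equation}\label{sw}
\int\beta\cdot J=-\frac1{8\pi}\int N|K|^2 .
\end{equation}

Suppose that $K=0$. Then $\beta$ is a Killing field of $\gamma$, so $\beta\cdot\dot x$ is constant along geodesics. For large $r$ we have $D_iD_j(r^2)\geq\gamma_{ij}$. Hence every geodesic that starts there with $\dot r>0$ escapes to infinity, and on it $\beta\cdot\dot x=0$. These initial directions span the tangent space, so $\beta$ vanishes on an open set. A Killing field with this property vanishes identically. Thus
\begin{equation}\label{kzero}
K=0\quad\Longrightarrow\quad\beta=0 .
\end{equation}

\subsection{Demonstration of the maximal slicing}

For smooth metrics maximality is only a choice of coordinates. Start from a smooth metric~(\ref{metric}) with arbitrary slices, satisfying~(\ref{decay}) for $\ell\le3$. Assume that there is no black or white hole, that is, every event is both in the past and in the future of the asymptotic region. This is automatic if $\xi$ is everywhere timelike~\cite{cw}.

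Since $t$ is a time function, the space-time is strongly causal and $\{t=0\}$ is acausal. Under these conditions Theorem~4.1 of~\cite{cw} gives, with no energy condition, a complete spacelike maximal slice $S$. It is the union of a compact set $S_c$ and a graph $S_e=\{t=u(x)\}$ over the end, with $\partial^\ell u=O(r^{1-\tau-\ell})$ for $\ell\le3$. Enlarging $S_c$, we may assume that $\xi$ is timelike on $S_e$. We still need $\xi$ to be transverse to $S$. The proof of this in~\cite{sw} uses the strong energy condition, which a massive scalar field can violate, so we use the standard sliding method.

The projection of $S$ to $\{t=0\}$ along the integral curves of $n$ is a proper local diffeomorphism with one sheet near infinity. It is therefore a diffeomorphism. So $S$ is connected and separates the space-time, and since it is spacelike its two sides are $I^+(S)$ and $I^-(S)$.

Let $\mathcal T_t$ be the flow of $\xi$. Clearly $\mathcal T_t(S_e)\subset I^+(S)$ for $t>0$. Each point of $S_c$ has a neighborhood in the future of some point of the asymptotic region, whose orbit enters $I^+(S)$ and stays there. By compactness, $\mathcal T_t(S)\subset I^+(S)$ for all large $t$. Define
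\begin{equation}
t_0=\inf\{t>0:\ \mathcal T_{t'}(S)\subset I^+(S)\ \text{for all }t'\ge t\}.
\end{equation}
If $t_0>0$, compactness of $S_c$ implies that $\mathcal T_{t_0}(S)$ touches $S$ from the future. Both are spacelike and maximal, so the contact set is open by the strong maximum principle. It is also closed, so $\mathcal T_{t_0}(S)\subset S$, which is false on $S_e$. Hence $t_0=0$, and the normal component $N_S$ of $\xi$ on $S$ is nonnegative.

All translates of $S$ are maximal, which gives the lapse equation
\begin{equation}
\Delta_SN_S=\left(|K_S|^2+R_{\mu\nu}n_S^\mu n_S^\nu\right)N_S .
\end{equation}
A nonnegative solution that is not identically zero is positive, whatever the sign of the coefficient. The argument used for $S_c$, together with its time reverse, shows that every orbit goes from $I^-(S)$ to $I^+(S)$. It meets $S$ only once because $t_0=0$. Using the translates of $S$ as slices, we arrive at the following result.

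\begin{lemma}\label{l1}
A smooth metric~(\ref{metric}) without black or white holes, satisfying~(\ref{decay}) for $\ell\le3$, can be rewritten in the form~(\ref{metric}) with maximal slices, and with~(\ref{decay}) for $\ell\le1$.
\end{lemma}

For metrics that are not smooth, the maximal slicing remains a hypothesis in Secs.~\ref{mix} and~\ref{schutz}.

\section{Momentum-energy tensor: a mixture of superfluids}\label{mix}

\subsection{Energy condition}

We consider finitely many constituents with currents $j_a^\mu$, momenta $p^a_\mu$ and constant charges $e_a$, together with an amplitude $F$ and a Maxwell field:
\begin{equation}\label{T}
T^\mu{}_\nu=\Psi\delta^\mu_\nu+\sum_aj_a^\mu p^a_\nu+Z\,\nabla^\mu F\,\nabla_\nu F+(T_{em})^\mu{}_\nu,\qquad
j_{a\mu}=\mathcal K_{ab}\,p^b_\mu .
\end{equation}
All these quantities are independent of $t$, and indices repeated on $\mathcal K$ are summed. This form includes the two-fluid model~\cite{ck} and the finite-temperature condensates of~\cite{marks}. Our only energy condition is
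\begin{equation}\label{ec}
\mathcal K_{ab}\ \text{is symmetric and positive semidefinite},\qquad Z\ge0 .
\end{equation}
For a perfect fluid we have $j=\rho_0u$, $p=ku$ and $\Psi=P$, where $k=(\rho+P)/\rho_0$ is the enthalpy. Then $\mathcal K=(\rho+P)/k^2$, and~(\ref{ec}) is the null energy condition. For a mixture, $\mathcal K$ is the inverse of the entrainment matrix, whose positivity is required by stability~\cite{gav}.

Let $E$ and $B$ be the fields measured by $n$. We assume that $j_a$, $E$ and $B$ are locally bounded, that $B=D\times A$ on all of $\Sigma$, and that $F$ and $A$ are locally Lipschitz. At infinity we require $A=O(r^{-1})$ and $E,B=O(r^{-2})$. Finally, $|j_a|$, $|j_a||p^b|$ and $Z|dF|^2$ must be integrable, where four-dimensional norms refer to the positive metric $g+2n\otimes n$. Bounded matter fields of compact support have this property.

\subsection{Continuity equation}

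We write $\mathcal E^a=-p^a_\mu n^\mu$ and denote the spatial part of $p^a$ by $\vec p^{\,a}$. The density measured by $n$ and the coordinate current $W^i_a=Nj^i_a$ are
\begin{equation}\label{W}
\varrho_a=\mathcal K_{ab}\mathcal E^b,\qquad W_a=N\mathcal K_{ab}\vec p^{\,b}-\varrho_a\beta .
\end{equation}
A constituent is \emph{at rest} if $j_a$ is parallel to $\xi$, that is, if $W_a=0$. If it is conserved, $\nabla_\mu j^\mu_a=0$, then $D\cdot W_a=0$ in the sense of distributions.

Let $f$ be locally Lipschitz on $\Sigma$, with $W_a\cdot Df$ integrable. Let $[f]_L$ be its truncation to $[-L,L]$. Let $c_R$ be a cutoff equal to $1$ inside $r=R$ and to $0$ outside $r=2R$, with $|Dc_R|\le C/R$. Testing the continuity equation with $c_R[f]_L$ gives
\begin{equation}
\Big|\int_{\{|f|<L\}}c_R\,W_a\cdot Df\Big|\le\frac{CL}{R}\int|W_a| .
\end{equation}
Taking $R\to\infty$ and then $L\to\infty$, we find for a conserved constituent
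\begin{equation}\label{exact}
\int W_a\cdot Df=0 .
\end{equation}

\subsection{Demonstration of the circulation identity}

We define the \emph{total circulation}
\begin{equation}\label{A}
\mathcal A=\sum_a\int W_a\cdot(\vec p^{\,a}+e_aA).
\end{equation}
When the flow lines are closed, it is the sum over flux tubes of the particle flux times the circulation of the canonical momentum. For a neutral fluid in circular motion it is twice the usual rotational kinetic energy.

The momentum density of~(\ref{T}) is $J=J_{fl}+J_F+J_{em}$, where
\begin{equation}\label{J}
J_{fl}=\sum_a\varrho_a\vec p^{\,a},\qquad J_F=-Z\,n(F)\,DF,\qquad J_{em}=\frac{E\times B}{4\pi}.
\end{equation}
From~(\ref{W}) we have
\begin{equation}\label{s1}
\sum_aW_a\cdot\vec p^{\,a}=N\mathcal K_{ab}\,\vec p^{\,a}\cdot\vec p^{\,b}-\beta\cdot J_{fl}.
\end{equation}
Since $\partial_tF=0$, we have $\beta\cdot DF=-N\,n(F)$, so
\begin{equation}\label{s2}
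0=NZ\,n(F)^2-\beta\cdot J_F .
\end{equation}
The stationary Amp\`ere law is $D\times(NB-\beta\times E)=4\pi\sum_ae_aW_a$. We multiply it by $c_RA$ and integrate by parts. The term containing $Dc_R$ is $O(R^{-1})$, and $B\cdot(\beta\times E)=\beta\cdot(E\times B)$, so
\begin{equation}\label{s3}
\sum_a\int e_aW_a\cdot A=\int\Big(\frac{N|B|^2}{4\pi}-\beta\cdot J_{em}\Big).
\end{equation}
Adding~(\ref{s3}) to the integrals of~(\ref{s1}) and~(\ref{s2}), and using~(\ref{sw}), we arrive at the \emph{circulation identity}
\begin{equation}\label{main}
\mathcal A=\int N\Big[\frac{|K|^2}{8\pi}+\mathcal K_{ab}\,\vec p^{\,a}\cdot\vec p^{\,b}+Z\,n(F)^2+\frac{|B|^2}{4\pi}\Big].
\end{equation}
Every term is nonnegative. A related positivity for linear perturbations of a star is proved in~\cite{psw}.

If $\mathcal A=0$, then $K=0$ and $B=0$, and semidefiniteness gives $\mathcal K_{ab}\vec p^{\,b}=0$. By~(\ref{kzero}) and~(\ref{W}) we get $\beta=0$ and $W_a=0$.

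\subsection{Bound on the angular momentum}

For a $C^1$ vector field $Y$, let $\mathcal LY$ be the trace-free part of $D_{(i}Y_{j)}$. We define the moment of inertia
\begin{equation}\label{inertia}
\mathcal I[Y]=\int\frac1N\Big[\frac{|\mathcal LY|^2}{8\pi}+\mathcal K_{ab}\mathcal E^a\mathcal E^b|Y|^2+Z(Y\cdot DF)^2+\frac{|Y\times E|^2}{4\pi}\Big].
\end{equation}
When it is finite, the constraint~(\ref{constraint}) gives
\begin{equation}\label{ang}
\mathcal J[Y]\equiv\lim_{r\to\infty}\frac1{8\pi}\oint K_{ij}Y^idS^j=\int\Big(\frac{K\cdot\mathcal LY}{8\pi}+J\cdot Y\Big).
\end{equation}
If $Y$ is a Euclidean rotation for large $r$, this is the ADM angular momentum. In that case $\mathcal I[Y]$ is finite, for example, for uncharged matter of compact support or exponential decay when $\gamma-(1+2M/r)\delta$ is $O(r^{-2})$ with derivatives $O(r^{-3})$.

The right side of~(\ref{main}) defines a semidefinite scalar product. By~(\ref{J}), the integral in~(\ref{ang}) is the product of the two lists
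\begin{equation}\label{lists}
\big(K,\ \vec p^{\,a},\ n(F),\ B\big),\qquad
N^{-1}\big(\mathcal LY,\ \mathcal E^aY,\ -Y\cdot DF,\ Y\times E\big),
\end{equation}
whose squares are $\mathcal A$ and $\mathcal I[Y]$. The Cauchy--Schwarz inequality shows that the integral converges and that $\mathcal J[Y]^2\le\mathcal A\,\mathcal I[Y]$.

Consider a neutral perfect fluid in rigid rotation, with $u$ parallel to $\xi+\Omega\eta$. Here $\Omega\neq0$ and $\eta$ is an axial Killing field tangent to $\Sigma$. For $Y=\eta+\beta/\Omega$ we have $K=\Omega\,\mathcal LY/N$ and $\vec p=\Omega\,\mathcal EY/N$, so the lists~(\ref{lists}) are proportional and equality holds. The term $\beta/\Omega$ does not contribute to the surface integral. We have thus proved the following.

\begin{theorem}\label{t1}
Let~(\ref{metric}), with maximal slices, solve the Einstein equation for the matter described above. Then~(\ref{main}) holds. In particular $\mathcal A\ge0$, with equality if and only if $\beta=0$, $B=0$ and all constituents are at rest. Whenever $\mathcal I[Y]$ is finite,
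\begin{equation}\label{bound}
\mathcal J[Y]^2\le\mathcal A\;\mathcal I[Y].
\end{equation}
Every rigidly rotating neutral perfect fluid star attains equality, with $Y=\eta+\beta/\Omega$.
\end{theorem}

\section{Schutz formalism}\label{schutz}

\subsection{Staticity of potential flows}

In the representation of Schutz~\cite{schutz}, the momentum of a perfect fluid is
\begin{equation}
ku_\mu=\partial_\mu\varphi+\alpha\,\partial_\mu\zeta+\theta\,\partial_\mu s,\qquad u^\mu\partial_\mu s=0 ,
\end{equation}
where $s$ is the specific entropy. In a stationary state $\partial_ts=0$, so $W\cdot Ds=0$. We call a conserved constituent a \emph{potential flow} if the pair $(\alpha,\zeta)$ is absent. More precisely, we require that wherever $j_a\ne0$
\begin{equation}\label{pot}
\vec p^{\,a}+e_aA=D\varphi_a+\theta_aDs_a,\qquad W_a\cdot Ds_a=0,
\end{equation}
with $\varphi_a$ and $s_a$ single valued and locally Lipschitz on $\Sigma$. A superfluid or superconductor without circulation is the case $\theta_a=0$. The general case also allows the vorticity $d\theta_a\wedge ds_a$ associated with entropy gradients.

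The contribution of a potential flow to~(\ref{A}) is $\int W_a\cdot D\varphi_a$, which vanishes by~(\ref{exact}). A constituent at rest also contributes nothing. Theorem~\ref{t1} then gives the following result.

\begin{theorem}\label{t2}
Under the hypotheses of Theorem~\ref{t1}, suppose that each constituent is either a potential flow or at rest. Then the space-time is static, it has no ergoregion and no magnetic field, and every constituent is at rest.
\end{theorem}

No equation of state was used, and the flow was not assumed to be subsonic. The theorem covers, for instance, a vortex-free neutron superfluid entrained with a vortex-free proton superconductor, when the electrons and the normal component are at rest.

\subsection{Demonstration of the TOV equation without a symmetry ansatz}

Consider one bounded body of neutral superfluid without circulation. Let its density $\rho(P)$ be piecewise $C^1$, nondecreasing and positive for $P>0$. By Theorem~\ref{t2} it is a static perfect fluid star. Masood-ul-Alam~\cite{mua} proved that a regular, asymptotically flat, static stellar model with such an equation of state is spherically symmetric. Under the regularity conditions of that work, we therefore recover the structure equations of~\cite{src},
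\begin{equation}
\frac{dP}{dr}=-(\rho+P)\frac{m+4\pi r^3P}{r(r-2m)},\qquad\frac{dm}{dr}=4\pi r^2\rho ,
\end{equation}
from stationarity and the absence of circulation. Nothing else in this paper depends on~\cite{mua}.

\subsection{The cosmological constant}

A cosmological constant does not appear in~(\ref{constraint}). Let the maximal slice now be compact with nonempty boundary, as for a star inside a de~Sitter horizon. Suppose that $\xi$ vanishes on the boundary, as it does on the bifurcation surface of a nonrotating horizon, and that $N>0$ inside. Suppose also that the data are smooth near the boundary, and that the fluids are absent there.

The boundary terms in~(\ref{sw}) and~(\ref{s3}) contain a factor $N$ or $\beta$, so they vanish. The implication~(\ref{kzero}) also survives. Indeed, a Killing field that vanishes on a surface has zero tangential derivatives there, hence zero derivative by antisymmetry, and so it vanishes identically. Therefore~(\ref{main}) and Theorem~\ref{t2} hold on such a slice for every $\Lambda$.

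\section{Superfluids with quantum potential}

\subsection{Madelung formalism}

We now take a smooth complex field obeying the nonlinear Klein--Gordon equation $\Box\phi=V'(|\phi|^2)\phi$. The Einstein equation is
\begin{equation}\label{ricci}
\frac{R_{\mu\nu}}{8\pi}=2\,\mathrm{Re}\big(\partial_\mu\bar\phi\,\partial_\nu\phi\big)+V(|\phi|^2)\,g_{\mu\nu}.
\end{equation}
The potential $V$ is smooth and is not constant on any interval. It may have either sign. By a \emph{stationary condensate} we mean a solution whose metric satisfies the hypotheses of Lemma~\ref{l1}, with $\phi\not\equiv0$ bounded and with $\phi$ and $d\phi$ square integrable on $t=0$. Where $\phi\neq0$ we write locally $\phi=Fe^{i\sigma}$, with $F=|\phi|$.

We do not have to assume a harmonic time dependence. Such inheritance questions are studied in~\cite{smolic}, and here a short argument suffices. The first term on the right of~(\ref{ricci}) has rank at most two, so $V(F^2)$ is an eigenvalue of $R^\mu{}_\nu/8\pi$. These eigenvalues do not depend on $t$. Along an orbit of $\xi$, the continuous function $V(F^2)$ therefore takes finitely many values and is constant. By the hypothesis on $V$, so is $F$.

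Equation~(\ref{ricci}) now shows that $F^2\partial_\mu\sigma\,\partial_\nu\sigma$ is independent of $t$. Where $F>0$ this determines $\partial_\mu\sigma$ up to a sign, which continuity in $t$ fixes. Hence
\begin{equation}
\partial_tF=0,\qquad\partial_t\partial_\mu\sigma=0 ,
\end{equation}
and the frequency $\omega=-\partial_t\sigma$ is constant on each component of $\{F>0\}$. In particular $|\phi|$ and $|d\phi|$ are independent of $t$, so they remain square integrable on the maximal slices of Lemma~\ref{l1}. We use those slices from now on.

Let $U=\{F>0\}\subset\Sigma$. On $U$ the momentum-energy tensor has the form~(\ref{T}), with
\begin{equation}
p=d\sigma,\qquad\mathcal K=2F^2,\qquad Z=2,\qquad j_\mu=2\,\mathrm{Im}(\bar\phi\,\partial_\mu\phi).
\end{equation}
On the complement of $U$ we have $d\phi=0$ almost everywhere, so this set contributes to none of our integrals. The current is smooth and conserved everywhere, and
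\begin{equation}\label{est}
|W|\le CF|d\phi|,\qquad|DF|\le|D\phi|,\qquad F|D\sigma|\le|D\phi| .
\end{equation}
The integrability conditions of Sec.~\ref{mix} hold, and Theorem~\ref{t1} applies with $\mathcal A=\int_UW\cdot D\sigma$.

\subsection{The quantization of circulation}

Along a closed curve in $U$ we have $\oint d\sigma=2\pi w$, with $w$ an integer. We say that the condensate \emph{has no vortex} if $w=0$ for every such curve. This property does not depend on the slice, because curves can be moved along $\xi$ without meeting a zero of $\phi$. It allows nodal surfaces, and it is automatic if $\Sigma$ is simply connected and $\phi$ has no zeros.

Let $f$ be a bounded Lipschitz function such that $f(\sigma)$ is single valued on $U$. Put $b_\epsilon=\min\{1,(F/\epsilon-1)_+\}$. We test $D\cdot W=0$ with $c_Rb_\epsilon f(\sigma)$, which is Lipschitz and has compact support in $U$. By~(\ref{est}),
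\begin{equation}
\Big|\int_Uc_Rb_\epsilon f'(\sigma)\,W\cdot D\sigma\Big|
\le C\sup|f|\Big(\int_{\{\epsilon<F<2\epsilon\}}|d\phi|^2+\frac1R\int|W|\Big).
\end{equation}
Letting $\epsilon\to0$ and $R\to\infty$, dominated convergence gives
\begin{equation}\label{test}
\int_Uf'(\sigma)\,W\cdot D\sigma=0 .
\end{equation}
No regularity of the nodal set was needed.

If there is no vortex, $\sigma$ itself is single valued on $U$. We take $f(\sigma)=[\sigma]_L$ and let $L\to\infty$, which gives $\mathcal A=0$. By Theorem~\ref{t1}, $\beta=0$ and $D\sigma=0$ on $U$.

In the general case we consider the number of particles that cross a surface of constant phase per unit of time,
\begin{equation}
\Phi(\vartheta)=\int_{\{e^{i\sigma}=e^{i\vartheta}\}}W\cdot\frac{D\sigma}{|D\sigma|}\,dS .
\end{equation}
By Sard's theorem and the coarea formula it is defined for almost every $\vartheta$, and
\begin{equation}
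\int_Uh(\sigma)\,W\cdot D\sigma=\int_0^{2\pi}h(\vartheta)\Phi(\vartheta)\,d\vartheta
\end{equation}
for continuous $2\pi$-periodic $h$. Taking $h=f'$ with $f$ smooth and periodic, we see from~(\ref{test}) that $\Phi$ is constant almost everywhere. Taking $h=1$ gives $\mathcal A=2\pi\Phi$.

Finally, suppose that the space-time is static. A slice orthogonal to $\xi$ has $K=0$, so on it $0=J=(2\omega F^2/N)D\sigma$. If $\omega$ vanishes nowhere on $U$, the phase is locally constant on that slice and there is no vortex. We collect these results.

\begin{theorem}\label{t3}
In a stationary condensate almost all surfaces of constant phase carry the same particle flux $\Phi$, and
\begin{equation}\label{flux}
2\pi\Phi=\int N\Big[\frac{|K|^2}{8\pi}+2F^2|D\sigma|^2+2\,n(F)^2\Big].
\end{equation}
Moreover $\mathcal J[Y]^2\le2\pi\Phi\,\mathcal I[Y]$ whenever $\mathcal I[Y]$ is finite. A stationary condensate with no vortex is static, and its phase is constant on each component of $U$. If $\omega$ vanishes nowhere on $U$, then staticity, the absence of vortices and $\Phi=0$ are equivalent.
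\end{theorem}

In particular, a condensate with an ergoregion contains a vortex. The condition must be global, since the spinning stars of~\cite{spin} are locally potential flows. The conclusion cannot be strengthened to spherical symmetry, in view of the static multipolar stars found numerically in~\cite{multi}.

\subsection{The ground state}

Let now $\phi=e^{-i\omega t}\psi$, with a single real frequency. For complex $\chi\in H^1(\Sigma)$ we define
\begin{equation}\label{Q}
Q(\chi)=\int\Big[N|D\chi|^2+NV'(F^2)|\chi|^2-\frac{|\omega\chi-i\beta\cdot D\chi|^2}{N}\Big].
\end{equation}
This is the integral, per unit Killing time, of $\nabla^\mu\bar X\nabla_\mu X+V'(F^2)|X|^2$ for $X=e^{-i\omega t}\chi$. The Klein--Gordon equation says that $\psi$ lies in the kernel of the associated Hermitian form:
\begin{equation}\label{ker}
Q(\chi,\psi)=0\quad\text{for all }\chi\in H^1 .
\end{equation}
We call the condensate a \emph{ground state} if $Q\ge0$. In the Newtonian limit this says that the particles occupy the lowest level of their own potential. Both~(\ref{ker}) and the condition $Q\ge0$ are independent of the slicing. Indeed, by density they can be tested on the functions $X$ of spatially compact support that satisfy $\xi(X)=-i\omega X$.

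We evaluate $Q$ on the time-reversed wave function $\bar\psi$. Only the cross term of~(\ref{Q}) changes under conjugation, and $Q(\psi)=0$, so
\begin{equation}
Q(\bar\psi)=4\omega\int\frac{\mathrm{Im}(\bar\psi\,\beta\cdot D\psi)}{N}.
\end{equation}
On the other hand, $J_i=-2\,\mathrm{Re}\big(\overline{n(\phi)}\,D_i\phi\big)$ gives
\begin{equation}
\beta\cdot J=\frac2N\Big[\omega\,\mathrm{Im}(\bar\psi\,\beta\cdot D\psi)+|\beta\cdot D\psi|^2\Big].
\end{equation}
Substituting this in~(\ref{sw}), we obtain
\begin{equation}\label{rev}
Q(\bar\psi)=-\int\Big[\frac{N|K|^2}{4\pi}+\frac{4|\beta\cdot D\psi|^2}{N}\Big].
\end{equation}

If $Q\ge0$, then $K=0$, and hence $\beta=0$. In that case $0\le Q(F)\le Q(\psi)=0$. So $F$ minimizes $Q$ and is a nonnegative weak solution of the corresponding linear elliptic equation. By the Harnack inequality $F>0$. Then $0=Q(\psi)-Q(F)=\int NF^2|D\sigma|^2$, and the phase of $\psi$ is constant.

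Conversely, suppose that $\beta=0$ and that $\psi$ is a constant multiple of $F>0$. Testing~(\ref{ker}) with $|\chi|^2/F$ gives the Jacobi identity
\begin{equation}\label{jac}
Q(\chi)=\int NF^2\,|D(\chi/F)|^2\ \ge0
\end{equation}
for smooth $\chi$ of compact support. Together with Theorem~\ref{t3}, this proves the following.

\begin{theorem}\label{t4}
For a stationary condensate $\phi=e^{-i\omega t}\psi$, the following are equivalent:
(a) it is a ground state;
(b) it has no zero and no vortex;
(c) it is static, and on the static slices $\psi$ is positive up to a constant phase.
\end{theorem}

\subsection{Absence of slow rotation}

Theorem~\ref{t3} alone does not exclude slow rotation, because vortices could lie in the far region where $F$ is exponentially small. We will use instead the fact that being a ground state is an open condition.

Fix a static nodeless condensate $(N_0,\gamma_0,F_0,\omega_0)$. Assume that it is bound, that is, $F_0\to0$ at infinity and $\omega_0^2<V'(0)$. Its form $Q_0$ belongs to the operator
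\begin{equation}
-N_0^{-1}D\cdot(N_0D\,)+V'(F_0^2)-\omega_0^2/N_0^2
\end{equation}
on $L^2(N_0\,dV_{\gamma_0})$. By~(\ref{jac}) this operator is nonnegative and its kernel is spanned by $F_0$. Its potential tends to $V'(0)-\omega_0^2>0$, so by Weyl's theorem zero is an isolated eigenvalue. Combining this spectral gap with $Q_0(\chi)\ge\|D\chi\|_{L^2}^2-C\|\chi\|_{L^2}^2$, we find $\kappa>0$ such that
\begin{equation}\label{gap}
Q_0(\chi)\ge\kappa\|\chi\|^2_{H^1}\qquad\text{for }\chi\perp F_0 .
\end{equation}

Consider another stationary condensate $e^{-i\omega t}\psi$ on the same manifold, in any slicing, and put
\begin{equation}\label{dist}
\delta=|\omega-\omega_0|+\sup_\Sigma\Big(|N-N_0|+|\beta|+|\gamma-\gamma_0|+|V'(F^2)-V'(F_0^2)|\Big),
\end{equation}
with norms taken in $\gamma_0$. Formula~(\ref{Q}) contains no derivative of the metric, so for small $\delta$ we have $|Q(\chi)-Q_0(\chi)|\le C\delta\|\chi\|_{H^1}^2$. If $C\delta<\kappa$, then $Q$ is positive definite on the functions orthogonal to $F_0$.

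Since $Q(\psi)=0$ and $\psi\neq0$, the function $\psi$ is not orthogonal to $F_0$. Every element of $H^1$ can then be written as $z\psi+\chi$, with $z\in\mathbb C$ and $\chi\perp F_0$. By~(\ref{ker}),
\begin{equation}
Q(z\psi+\chi)=Q(\chi)\ge0 .
\end{equation}
The second condensate is therefore a ground state, and Theorem~\ref{t4} gives our last result.

\begin{theorem}\label{t5}
For every bound, static, nodeless condensate there is $\delta_0>0$ such that every stationary condensate $e^{-i\omega t}\psi$ with $\delta<\delta_0$ is static and nodeless.
\end{theorem}

The background may have any central density and need not be dynamically stable. For a free field, $V=\mu^2F^2$, the last term of~(\ref{dist}) vanishes, so only the metric and the frequency have to be close.

\section{Conclusions}

The equilibrium of a relativistic superfluid is controlled by its circulation. Identity~(\ref{main}) shows that frame dragging, superflow and magnetic field all vanish when the total circulation does, and~(\ref{bound}) gives the least circulation needed to carry a given angular momentum. For fluids this replaces the static ansatz behind the TOV equation by the absence of circulation. With the quantum potential included, staticity at nonzero frequency is equivalent to the absence of quantized vortices, and nodeless static stars are isolated from all rotating stationary solutions. These results use neither axial symmetry nor a weak field.

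Two limitations remain. For metrics of finite differentiability, such as those of stars with a sharp surface, we have assumed the maximal slicing instead of constructing it. We have also not shown that a nodeless static condensate is spherically symmetric, which would complete the analogy with fluid stars. These questions, and the extension to rotating horizons, are left for future work.

\end{document}
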